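\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3.1cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Measures}{Invariant measures}
\newtheorem*{Directions}{Ergodic directions}
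\newtheorem*{Mixing}{Mixing}
\newtheorem*{Spectra}{Examples and spectra}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ergodic directions and mixing]{Ergodic Directions and Mixing for Multiscale Substitution Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smilansky and Solomon proved that an irreducible incommensurable multiscale substitution scheme without rotations generates a uniquely ergodic tiling dynamical system. We allow arbitrary isometries, prove unique ergodicity in this generality, and determine exactly which subspaces of $\R^d$ act ergodically: those whose translates meet tiles of unboundedly many sizes. It follows that the system is mixing if and only if this happens for every line, and that it is then mixing of all orders. Both alternatives occur in the plane, and a mixing system can have purely singular spectrum. For generalized pinwheel tilings with infinitely many sizes and orientations the spectrum is absolutely continuous, as conjectured by Sadun.
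\end{abstract}

\maketitle
\subsection*{Mathematics Subject Classification (2020)} 37B52, 37A25 (Primary) 52C23, 37A30, 28A80 (Secondary)

\section{Introduction}\label{sec:intro}

A multiscale substitution scheme $\sigma$ dissects each of finitely many prototiles into smaller copies of the prototiles, which need not all be shrunk by the same factor. If we enlarge a prototile and keep dissecting until no piece has volume above one, we obtain a \emph{generating patch}. Limits of such patches form a compact space $\X_\sigma$ of tilings, on which $\R^d$ acts by translations. Smilansky and Solomon \cite{SS} developed the theory of irreducible schemes that are \emph{incommensurable}, meaning that the logarithms of the contraction ratios along two cycles of the scheme have irrational quotient. Their main dynamical theorem \cite[Theorem 10.1]{SS} states that $(\X_\sigma,\R^d)$ is uniquely ergodic, provided that no tile is rotated or reflected. In their closing remark they suggest that rotations could be allowed as well.

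Once the invariant measure is known to be unique, one asks whether it is mixing. For substitutions with a single scale it is not \cite{DK,LS}. For incommensurable schemes on the line it is, since Kamae \cite[Theorem 3.7]{Ka} showed that the spectrum is Lebesgue. Which of the two behaviours should be expected of incommensurable schemes in higher dimensions?

Incommensurability alone does not decide the matter. Cut a square into horizontal strips of relative heights $1/2$, $1/3$ and $1/6$, and fill them with two, three and six squares. This scheme is incommensurable, but its tilings consist of rows of congruent squares. The size of the tile at the origin is therefore invariant under horizontal translations, and mixing fails. We prove that a shortage of sizes along some direction is the only possible obstruction. For a linear subspace $W\subset\R^d$, define the \emph{tile complexity along $W$} by
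\[
c_\sigma(W):=\sup_{\mathcal P,\,x}\ \#\{\text{volumes of tiles of $\mathcal P$ that meet } x+W\},
\]
where $\mathcal P$ ranges over the generating patches and $x$ over $\R^d$. This is a directional version of the complexity function of \cite[\S5]{SS}.

The following results hold for every irreducible incommensurable scheme, in every dimension, with arbitrary isometries allowed in the substitution rule. No Diophantine, convexity or recognizability assumption is made. Each summary points to the section containing the formal statement and its proof.

\begin{Measures}
The system $(\X_\sigma,\R^d)$ is minimal and uniquely ergodic \S\ref{sec:ue}.
\end{Measures}

\begin{Directions}
A subspace $W$ acts ergodically if and only if $c_\sigma(W)=\infty$. The subspaces of finite complexity are exactly the subspaces of a single proper subspace $W_\sigma\subset\R^d$ \S\ref{sec:complexity}.
\end{Directions}

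\begin{Mixing}
Every subspace that meets $W_\sigma$ trivially acts mixing of all orders. Thus the system is always weakly mixing. It is mixing if and only if it is mixing of all orders, if and only if $c_\sigma$ is infinite on every line \S\ref{sec:mixing}.
\end{Mixing}

\begin{Spectra}
The square and triangle schemes of \cite{SS} and all generalized pinwheel schemes with infinitely many sizes are mixing of all orders. Pinwheel schemes that also have infinitely many orientations have absolutely continuous spectrum. There are planar schemes that are mixing of all orders and have purely singular spectrum \S\ref{sec:examples}.
\end{Spectra}

The main work is to deduce $c_\sigma(W)<\infty$ from non-ergodicity. Take $W$ maximal. Inside a large tile, a $W$-invariant function is almost determined by that tile, and it detects tiny displacements of the tile transversal to $W$. Hence the size of the tile at the origin has very little entropy given the $W$-invariant sets (\S\ref{sec:maximal}). We then sum weights along the chain of tiles that descends to a random point of a slice parallel to $W$. If all such sums fluctuate diffusively, Dirichlet's theorem converts the fluctuations into too much entropy. Otherwise one of the sums yields an invariant function that is \emph{local}. This forces the projections of the tiles along $W$ to satisfy the weak separation condition of \cite{LN,Ze}, which bounds the complexity.

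In dimension one, unique ergodicity goes back to Kamae, see \cite{Ka}, and an example is analysed in \cite{FS}. Our hierarchies and their affine group action are a higher dimensional form of Kamae's construction. Smilansky and Solomon have also announced a study of such lifts to hyperbolic space. For a single scale with rotations, unique ergodicity is due to Radin \cite{Rad}. Sadun \cite{Sa} computed the statistics of generalized pinwheel tilings and conjectured the absolute continuity proved here. Ergodic directions of general $\R^d$-actions are studied in \cite{RRS}, where rotational symmetry is used to treat the pinwheel tiling. We know of no earlier criterion for directional ergodicity or mixing of multiscale tilings when $d\ge2$.

Several techniques are borrowed from the theory of horocycle flows. Section \ref{sec:ue} follows the strategy of Bowen and Marcus \cite{BM}, and \S\ref{sec:mixing} adapts the shearing argument of Marcus \cite{Ma} and Mozes \cite{Mo}. The magnification of small displacements in \S\ref{sec:maximal} is in the spirit of \cite{Rat,BQ}, and the use of entropy across dyadic scales is in the spirit of \cite{Ho}.

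\section{Substitution schemes and their hierarchies}\label{sec:setup}

We begin by constructing a space on which inflation is invertible, together with an explicit invariant measure. For a similarity $g$, let $\lambda(g)$ be the logarithm of its ratio. Translation by $x$ is denoted by $\tau_x$.

\subsection{Schemes and similarity groups}
A \emph{scheme} $\sigma$ consists of a finite directed multigraph $(\VV,\EE)$, prototiles $T_i\subset\R^d$ for $i\in\VV$, and a contracting similarity $\phi_e$ for every edge $e$ from $e^-$ to $e^+$. Each $T_i$ is compact, is the closure of its interior, and has volume one and null boundary. The sets $\phi_eT_{e^+}$ with $e^-=i$ have disjoint interiors and union $T_i$. Let $h_e$ be the linear part of $\phi_e$, and put
\[
\ell_e:=-\lambda(\phi_e),\qquad p_e:=\ee^{-d\ell_e}.
\]
For a path $u=e_1\cdots e_k$ we write $\phi_u=\phi_{e_1}\cdots\phi_{e_k}$, and define $h_u$ and the length $\ell_u$ accordingly. Throughout, \textbf{the graph is strongly connected, and two closed paths have lengths with irrational quotient}. The $p_e$ are the transition probabilities of an irreducible Markov chain. Let $\pi$ be its stationary distribution.

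Fix a vertex $i_0$, and let $H$ be the closed group of linear similarities generated by the $h_u$ with $u$ a closed path at $i_0$. The length of any closed path is a difference of lengths of closed paths at $i_0$. Hence the closed subgroup $\lambda(H)$ is all of $\R$, and $K:=\ker\lambda|_H$ is compact. Averaging over the compact group $\operatorname{Ad}H$ gives a central one-parameter subgroup $a_t=\exp(tA)$ with $\lambda(a_t)=t$. The matrix $A$ is the identity plus a skew-symmetric matrix, so it is invertible. Thus $H=\{a_t\}\times K$, with bi-invariant Haar measure $dh=dt\,dk$, where $dk$ is a probability measure.

Choose a path $u$ from $i_0$ to each $j\ne i_0$ and replace $T_j$ by its isometric copy $a_{\ell_u}h_uT_j$. After this change $h_u\in H$ for the chosen paths. Closing up paths at $i_0$ then shows that $h_e\in H$ for all $e$. We set $G:=\R^d\rtimes H$.

\subsection{Hierarchies and the tiling space}
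A \emph{tile} is a pair $Q=(i,g)\in\VV\times G$. It has \emph{type} $i$, \emph{level} $\lambda(Q):=\lambda(g)$ and support $gT_i$, with which we often identify it. Its \emph{children} are the tiles $(e^+,g\phi_e)$ with $e^-=i$. A \emph{hierarchy} is the set of all descendants of a sequence of tiles, each a child of the next, such that every bounded set lies in one of them. Hierarchies are locally finite subsets of $\VV\times G$. They form a standard Borel space $\Omega$ on which $G$ acts from the left, and we write $\omega-x$ for $\tau_{-x}\omega$.

The \emph{$t$-cut} of $\omega\in\Omega$ consists of the tiles of level at most $t$ whose parent has level greater than $t$. It is a tiling of $\R^d$. We denote the $0$-cut by $\cut(\omega)$. A \emph{generating patch} is the part of a $0$-cut that descends from one tile of positive level. The \emph{tiling space} $\X_\sigma$ is the closure of $\cut(\Omega)$ in the Chabauty--Fell topology on closed subsets of $\VV\times G$. It is a compact space of tilings.

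\begin{remark}
If all $h_e$ are scalar, then $H$ is the group of dilations, the generating patches are the translates of the patches $F_t(T_i)$ of \cite{SS}, and $\X_\sigma$ is the labelled form of the space defined in \cite[\S4.1]{SS}. Retaining only tile boundaries gives a factor, which inherits unique ergodicity, ergodicity and mixing. Our non-ergodicity statements pass to it whenever the boundaries determine the tiles, for instance when the prototiles have connected interiors. With rotations, limits of generating patches placed in arbitrary orientations fill the union of the spaces $k\X_\sigma$, $k\in O(d)$. So Theorem \ref{thm:ue} also gives all ergodic measures on that union.
\end{remark}

\subsection{The invariant measure}
Let $\Omega_i$ be the set of hierarchies containing $(i,\id)$. Choose ancestors of $(i,\id)$ at random, letting a tile of type $e^+$ be the $e$-child of its parent with probability $\pi_{e^-}p_e/\pi_{e^+}$. Some descendant of each prototile lies in its interior, and almost surely the corresponding path is traversed infinitely often. Hence the ancestors exhaust $\R^d$, and we obtain a probability measure $P_i$ on $\Omega_i$.

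A hierarchy with a marked tile is uniquely of the form
\begin{equation}\label{eq:coord}
\omega=h(\omega'-x),\quad Q=(i,h\tau_{-x}),\qquad\text{where }\omega'\in\Omega_i,\ h\in H,\ x\in\R^d.
\end{equation}
Since $dx\,dh$ is a left Haar measure of $G$, the measure $M:=\sum_i\pi_i\,dP_i(\omega')\,dx\,dh$ on marked hierarchies is $G$-invariant. Moving the mark to its $e$-child replaces $(\omega',h,x)$ by $(\phi_e^{-1}\omega',hh_e,\phi_e^{-1}x)$. By the definitions of $p_e$ and $P_i$, this carries the restriction of $M$ to marks of type $e^-$ onto its restriction to marks that are $e$-children.

Let $Q_t(\omega)$ be the tile of the $t$-cut that contains the origin, which is unique almost everywhere. The set $\{Q=Q_t(\omega)\}$ has $M$-measure $Z:=\sum_e\pi_{e^-}p_e\ell_e$. Let $\mu$ be the projection to $\Omega$ of $Z^{-1}M$ restricted to $\{Q=Q_0(\omega)\}$. Any two tiles of a hierarchy are joined by a unique route in its family tree, and moving the mark along a fixed route preserves $M$. Summing over the routes gives
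\begin{equation}\label{eq:campbell}
\int\sum_{Q\in\omega}\Psi(\omega,Q)\,d\mu(\omega)=Z^{-1}\int\Psi\,dM\qquad(\Psi\ge0).
\end{equation}
In particular $\mu$ is $G$-invariant, and $G$ acts strongly continuously on $L^1(\mu)$ and $L^2(\mu)$. We record two further consequences of \eqref{eq:campbell}.
\begin{enumerate}
\item[(M1)] Mark $Q_t$ and use the coordinates \eqref{eq:coord}. The edge $e$ leading to $Q_t$ and the map $h$ have joint law $Z^{-1}\pi_{e^-}p_e\,dh$ on $\{t-\ell_e<\lambda(h)\le t\}$. Given $(i,\omega',h)$, the point $x$ is uniform in $T_i$, so the path descending from $Q_t$ to the origin follows the Markov chain. On the event that $Q_t$ has type $i$, the law of $\omega'$ is at most $CP_i$.
\item[(M2)] For compact $J\subset H$, the image of $P_i\otimes dx|_{T_i}\otimes dh|_J$ under $(\omega',x,h)\mapsto h(\omega'-x)$ is at most $C_J\mu$.
\end{enumerate}
The tile $Q_s(\omega)$ determines $Q_t(\omega)$ for $t\le s$, and as $s\to\infty$ these tiles determine $\omega$. So the bounded \emph{functions of $Q_s$}, with $s\in\R$, are dense in $L^1(\mu)$ and $L^2(\mu)$.

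\section{Unique ergodicity}\label{sec:ue}

This section extends \cite[Theorems 6.1 and 10.1]{SS} to schemes with isometries, by an independent argument.

\begin{thm}\label{thm:ue}
The system $(\X_\sigma,\R^d)$ is minimal and uniquely ergodic. Its invariant measure is $\mu_\sigma:=\cut_*\mu$.
\end{thm}

The proof rests on the following renewal lemma.

\begin{lem}\label{lem:renewal}
Let $f_0$ be a bounded real function of $Q_s$, let $\rho\in C_c(H)$ be real, and put $f(\omega)=\int\rho(h)f_0(h\omega)\,dh$. The average of $f(\omega-x)$ over $x$ in a tile $Q\in\omega$ tends to $\int f\,d\mu$ as $\lambda(Q)\to\infty$, uniformly in $\omega$ and $Q$.
\end{lem}

\begin{proof}
If $Q$ has type $i$ and linear part $h$ with $\lambda(h)$ large, the average is $U_i(h)=\int_{T_i}f(h(\omega'-x))\,dx$, which does not depend on $\omega'\in\Omega_i$. Being a convolution with $\rho$, the function $U_i$ is bounded and uniformly continuous. Subdividing $Q$ gives
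\begin{equation}\label{eq:harm}
U_i(h)=\sum_{e^-=i}p_e\,U_{e^+}(hh_e).
\end{equation}
For a family $v=(v_i)$ put $J_v(t)=\sum_e\pi_{e^-}p_e\int_{t-\ell_e<\lambda(h)\le t}v_{e^+}(h)\,dh$. Since $\pi$ is stationary and $dh$ is invariant,
\[
J_v(t)-J_v(t')=\sum_e\pi_{e^-}p_e\int_{t<\lambda(h)\le t'}\big(v_{e^+}(hh_e)-v_{e^-}(h)\big)\,dh\qquad(t<t').
\]
Take $v=U^2$. The left side is bounded. By \eqref{eq:harm}, the integrand on the right may be replaced by $(U_{e^+}(hh_e)-U_{e^-}(h))^2$. These squares are therefore integrable at infinity, and by uniform continuity they tend to zero.

Let $v$ be a locally uniform limit of $U(a_{t_n}\cdot)$ with $t_n\to\infty$. Then $v_{e^+}(hh_e)=v_{e^-}(h)$ for all $e$ and $h$. So $v_{i_0}$ is right invariant under $H$, and all the $v_i$ equal one constant. By (M1), $J_U(t)=Z\int f\,d\mu$ for large $t$, so this constant is $\int f\,d\mu$. The Arzel\`a--Ascoli theorem finishes the proof.
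\end{proof}

\begin{cor}\label{cor:flow}
On $(\Omega,\mu)$ the translation action is ergodic and the flow $a_t$ is mixing.
\end{cor}

\begin{proof}
Let $\FF_t$ be the $\sigma$-algebra generated by the coordinates $(i,\omega',h)$ of $Q_t$. It decreases in $t$, contains the translation invariant sets, and satisfies $a_s\FF_t=\FF_{t+s}$. As $t\to-\infty$ it increases to the full $\sigma$-algebra, since $Q_t$ shrinks to the origin. By (M1) and Lemma \ref{lem:renewal}, $\E[f\mid\FF_t]\to\int f\,d\mu$ in $L^2$ as $t\to\infty$, for a dense set of $f$ and hence for all $f$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ue}]
Let $\Phi\in C(\X_\sigma)$ be real and depend only on the tiles that meet a ball $B(0,R)$. Such functions are dense, by the Stone--Weierstrass theorem. Put $f=\Phi\circ\cut$, and let $N_m\subset\{|\lambda|<1/2\}$ be symmetric open sets in $H$ shrinking to $\id$. For $m\ge1$ define
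\[
f_m(\omega)=\sup_{h\in N_m}f(h\omega)\quad\text{if }Q_m(\omega)\supset B(0,2R),\qquad f_m(\omega)=\norm{\Phi}_\infty\quad\text{otherwise}.
\]
This is a function of $Q_m$. It is measurable, since $f(h\omega)$ is continuous in $h$ from the side of lower levels, so that a countable supremum suffices. Almost every $\omega$ has no tile of level exactly zero, and then $f_m(\omega)\to f(\omega)$.

If $\rho$ is a continuous probability density supported in $N_m$, then $f(\omega)\le\int\rho(h)f_m(h\omega)\,dh$. Apply Lemma \ref{lem:renewal}, let $m\to\infty$, and repeat with $-f$. We find that the averages of $f$ over tiles of large level tend uniformly to $\int f\,d\mu$. For fixed $t$, a large ball is a union of tiles of the $t$-cut and a boundary layer of bounded width. Hence the averages of $\Phi$ over large balls converge uniformly on $\cut(\Omega)$, and by continuity on $\X_\sigma$. This is unique ergodicity.

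Given $\omega_0\in\Omega$, take a tile $(i,g)\in\omega_0$ containing a large ball about the origin. By \eqref{eq:campbell}, with positive probability $\omega$ contains a tile $(i,g')$ with $g'$ close to $g$ and $\lambda(g')<\lambda(g)$. Then $\cut(\omega)$ is close to $\cut(\omega_0)$. So $\mu_\sigma$ has full support, which implies minimality.
\end{proof}

\section{Maximal non-ergodic subspaces}\label{sec:maximal}

In this section $W$ is maximal among the subspaces that do not act ergodically on $(\Omega,\mu)$. By Corollary \ref{cor:flow}, $W\neq\R^d$. Let $\II$ be the $\sigma$-algebra of $W$-invariant sets, write $\Ent$ for Shannon entropy, and put
\[
Y_m:=\lfloor2^m\lambda(Q_0)\rfloor.
\]
Our first goal is the following estimate.

\begin{prop}\label{prop:upper}
We have $\Ent(Y_m\mid\II)=o(m)$ as $m\to\infty$.
\end{prop}

\subsection{Reduction to an invariant subspace}\label{sub:cover}
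Let $f\ne0$ be a $W$-invariant function in $L^2(\mu)$ of mean zero. If $hW\ne W$, then $W+hW$ acts ergodically. The projections onto the invariant functions of $W$ and of $hW$ commute, so $f$ is orthogonal to $f\circ h^{-1}$. This is impossible for $h$ near $\id$. Hence the identity component $H^0$ preserves $W$.

Choose representatives $k\in K$ for the finite group $H/H^0$, take the sets $kT_i$ as new prototiles, and write each tile $(i,gk)$ with $g\in\R^d\rtimes H^0$ as $((i,k),g)$. This replaces the graph by a finite cover, which is again incommensurable. It is strongly connected, because the closed paths at $i_0$ form a semigroup that generates, and therefore fills, $H/H^0$. The hierarchies, the levels of tiles, the flow $a_t$ and the measure $\mu$ are unchanged. Moreover, (M1) and (M2) hold for the cover with $H^0$ in place of $H$. We may thus \textbf{assume that $H$ preserves $W$} in this section and in \S\ref{sub:fluct}--\S\ref{sub:flat}.

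Write $\bar x$ for the orthogonal projection of $x$ to $W^\perp$. Each $g\in G$ induces a similarity $\bar g$ of $W^\perp$, with $\bar g\bar x=\overline{gx}$. Fix a norm $|\cdot|$ on the vector space of affine self-maps of $W^\perp$.

\subsection{Probes}
\begin{definition}
A \emph{probe} is a bounded real Borel function $f$ on $\Omega$ that is invariant under $W$ and $K$, is not almost everywhere constant, and satisfies $\sup_\omega|f(g\omega)-f(\omega)|\to0$ as $g\to\id$. A function $f$ is \emph{local} if there is an $R$ such that $f(\omega)=f(\omega')$ whenever $\omega$ and $\omega'$ share a tile containing $B(0,R)$.
\end{definition}

Suppose that $f_0$ is bounded, real, $W$-invariant, almost everywhere $K$-invariant and not almost everywhere constant. Let $\rho\in C_c(G)$ be a probability density for right Haar measure, right $K$-invariant and supported close to $K$. Since $W$ is normal in $G$, the function $\int\rho(g)f_0(g\omega)\,dg$ is a probe. It is local if $f_0$ is. We call this operation \emph{smoothing}.

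\begin{lem}
There exists a probe.
\end{lem}

\begin{proof}
The $W$-invariant functions of mean zero contain an irreducible representation of $K$. Arrange an orthonormal basis of it as a map $v\colon\Omega\to\mathbb C^m$. The functions $\langle v(a_s\omega),v(a_t\omega)\rangle$ are invariant under $W$ and $K$. Their integrals equal $m$ if $s=t$, and tend to zero as $|s-t|\to\infty$ by Corollary \ref{cor:flow}. If all of them were constant, $m+1$ widely spaced times would give $m+1$ independent vectors in $\mathbb C^m$. So one of them is not constant. Truncate its real or imaginary part and smooth.
\end{proof}

Fix a probe $f$. For $t\in\R$ and $y\in W^\perp$ put
\[
F_\omega(t,y):=f(a_t(\omega-y)),\qquad F_i:=\int F_\omega\,dP_i(\omega).
\]
The invariance properties of $f$ give
\begin{equation}\label{eq:equiv}
f(h(\omega-x))=F_\omega(\lambda(h),\bar x),\qquad F_{g\omega}(t,\bar gy)=F_\omega(t+\lambda(g),y).
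\end{equation}
For each type $i$ choose closed balls $D_i\subset W^\perp$ and $D_i'\subset W$ with $2D_i+D_i'\subset\inter T_i$, where $2D_i$ is the concentric double of $D_i$. With $i$ understood, let $\norm{\cdot}_t$ and $\norm{\cdot}_t^*$ be the $L^1$ norms on $[t,t+1]\times D_i$ and on $[t-1,t+2]\times2D_i$. For a similarity $\gamma$ of $W^\perp$ put $F^\gamma(t,y):=F(t-\lambda(\gamma),\gamma y)$. If $\gamma$ is close to $\id$, then $\norm{F^\gamma}_t\le2\norm{F}_t^*$.

Suppose that $F_\omega=F_{\omega'}$, that $(i,g)\in\omega$ and $(i,g')\in\omega'$, and that $\gamma:=(\bar g')^{-1}\bar g$ is close to $\id$. By \eqref{eq:equiv}, $F_{g^{-1}\omega}=(F_{(g')^{-1}\omega'})^\gamma$, and so
\begin{equation}\label{eq:compare}
\norm{F_i-F_i^\gamma}_t\le\norm{F_{g^{-1}\omega}-F_i}_t^*+2\norm{F_{(g')^{-1}\omega'}-F_i}_t^*.
\end{equation}
The next two lemmas show that the right side is typically small, while the left side is not small when $\gamma$ has size comparable to $\ee^{-t}$.

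\begin{lem}\label{lem:conc}
We have $\int\norm{F_\omega-F_i}_t^*\,dP_i(\omega)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $J=\{-1\le\lambda\le2\}\subset H$, and let $f'$ be a function of $Q_s$ with $\norm{f-f'}_1<\varepsilon$. By (M2) and the invariance of $\mu$, the integral of $|f-f'|(a_th(\omega-x))$ over $\Omega_i\times T_i\times J$ is at most $C\varepsilon$. For $t>s+1$, the value $f'(a_th(\omega-x))$ does not depend on $\omega\in\Omega_i$. So, in $L^1$, the function $f(a_th(\omega-x))=F_\omega(t+\lambda(h),\bar x)$ is within $2C\varepsilon$ of its $P_i$-average.
\end{proof}

\begin{lem}\label{lem:sep}
For every $L>1$ there is $c>0$ such that, for all large $t$,
\[
L^{-1}\le\ee^t|\gamma-\id|\le L\quad\Longrightarrow\quad\norm{F_i-F_i^\gamma}_t\ge c.
\]
\end{lem}

\begin{proof}
Otherwise there are $t_n\to\infty$ and $\gamma_n$ with $\norm{F_i-F_i^{\gamma_n}}_{t_n}\to0$ and $\ee^{t_n}(\gamma_n-\id)\to X$, where $X$ is a non-zero affine map. We may assume that $\ee^{-t_n}a_{t_n}\to k\in O(d)$, and then $k$ preserves $W^\perp$. By Lemma \ref{lem:conc}, $\int\norm{F_\omega-F_\omega^{\gamma_n}}_{t_n}\,dP_i\to0$.

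Let $h\in J:=\{0\le\lambda\le1\}$ and $x\in D_i+D_i'$, and write $\omega_n=a_{t_n}h(\omega-x)$. Then $F_\omega(t_n+\lambda(h),\bar x)=f(\omega_n)$, while
\[
F^{\gamma_n}_\omega(t_n+\lambda(h),\bar x)=f\Big(a_{-\lambda(\gamma_n)}\big(\omega_n-a_{t_n}h(\gamma_n\bar x-\bar x)\big)\Big)=f\big(\omega_n-hkX(\bar x)\big)+o(1)
\]
uniformly. With $\Psi_{h,x}(\omega):=|f(\omega)-f(\omega-hkX(\bar x))|$, we obtain
\[
\iiint\Psi_{h,x}\big(a_{t_n}h(\omega-x)\big)\,dP_i(\omega)\,dx\,dh\longrightarrow0.
\]
The map $(h,x)\mapsto\Psi_{h,x}$ is continuous in the supremum norm, so it is a uniform limit of step functions. By (M2) and mixing of $a_t$, the limit above is also $\iint\norm{\Psi_{h,x}}_1\,dx\,dh$. Hence every $\Psi_{h,x}$ vanishes almost everywhere.

Choose $x$ with $X(\bar x)\ne0$. The stabilizer of $f\in L^1(\mu)$ in $\R^d$ is a closed subgroup. It contains $W$ and the non-constant path $a_skX(\bar x)$, $0\le s\le1$, which lies in $W^\perp$. Its identity component is therefore a subspace strictly larger than $W$. This contradicts the maximality of $W$.
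\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Write $Q_0=(i,g)$. The pair $(i,\bar g)$ ranges over a fixed compact set. Let $\DD_m$ be the partition of $\Omega$ according to $i$ and to the dyadic cube of side $2^{-m}$, in the space of affine maps, that contains $\bar g$.

Fix $l\ge1$. Let $\omega$ and $\omega'$ have law $\mu$ and be conditionally independent, with the same conditional law, given $\II\vee\DD_m$. Write $Q_0(\omega')=(i,g')$. Almost surely $F_\omega=F_{\omega'}$, since each $F_\omega(t,y)$ is $\II$-measurable and $F_\omega$ is continuous. The map $\gamma=(\bar g')^{-1}\bar g$ satisfies $|\gamma-\id|\asymp|\bar g-\bar g'|=O(2^{-m})$. By \eqref{eq:compare}, (M1) and Lemma \ref{lem:conc}, $\norm{F_i-F_i^\gamma}_{m\log2}\to0$ in probability. Lemma \ref{lem:sep} now shows that $|\bar g-\bar g'|\le2^{-m-l}$ with probability tending to one.

Revealing $\omega'$ does not change the conditional law of $\omega$. Outside an event of probability $o(1)$, it confines $\omega$ to a bounded number of cells of $\DD_{m+l}$, and there are never more than $2^{O(l)}$ possible cells. Hence
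\[
\Ent(\DD_{m+l}\mid\II\vee\DD_m)\le C+o(1)\qquad(m\to\infty),
\]
with $C$ independent of $l$. By the chain rule, $\limsup_m\Ent(\DD_m\mid\II)/m\le C/l$ for every $l$. Finally, $\lambda(g)=\lambda(\bar g)$ is a Lipschitz function of $\bar g$, so $Y_m$ takes boundedly many values on each cell of $\DD_m$.
\end{proof}

For a local probe the same comparison has no error term, and it gives weak separation.

\begin{prop}\label{prop:wsc}
Suppose that there is a local probe. Then there is $\varepsilon>0$ such that for any two tiles $(i,g)$ and $(i,g')$ of one hierarchy, $\gamma=(\bar g')^{-1}\bar g$ is the identity or satisfies $|\gamma-\id|\ge\varepsilon$. In particular $c_\sigma(W)<\infty$.
\end{prop}

\begin{proof}
By locality, for large $t$ we have $\norm{F_\omega-F_i}_t^*=0$ for every $\omega\in\Omega_i$. If $\gamma\neq\id$ is close to $\id$, then \eqref{eq:compare} with $\omega'=\omega$ and $t=-\log|\gamma-\id|$ contradicts Lemma \ref{lem:sep}.

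For the tiles of a $0$-cut that meet $W$, the pairs $(i,\bar g)$ lie in a fixed compact set, and distinct pairs are uniformly separated. Their number is therefore bounded, and so is the number of levels. Translating the hierarchy gives the same bound along $x+W$.
\end{proof}

\section{Tile complexity and ergodic directions}\label{sec:complexity}

We come to the main result.

\begin{thm}\label{thm:main}
For a linear subspace $W\subset\R^d$ the following are equivalent:
\begin{enumerate}
\item $W$ acts ergodically on $(\Omega,\mu)$.
\item $W$ acts ergodically on $(\X_\sigma,\mu_\sigma)$.
\item $c_\sigma(W)=\infty$.
\end{enumerate}
Moreover, there is an $H$-invariant subspace $W_\sigma\ne\R^d$ such that these conditions fail exactly when $W\subset W_\sigma$.
\end{thm}

In the next two subsections we keep the setting of \S\ref{sec:maximal} and construct a local probe.

\subsection{Fluctuations along slices}\label{sub:fluct}
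Let
\[
\Theta:=\Big\{\theta\in\R^\EE:\ \sum_{e^-=i}p_e\theta_e=0\text{ for all }i\Big\},
\]
and for $b\in\R^\VV$ let $(\delta b)_e=b_{e^+}-b_{e^-}$. Suppose that $\alpha\ell+\delta b\in\Theta$. Summing against $\pi_{e^-}p_e$ gives $\alpha=0$. Then $b$ is harmonic for an irreducible chain, hence constant. Counting dimensions,
\begin{equation}\label{eq:split}
\R^\EE=\Theta\oplus\R\ell\oplus\delta\R^\VV.
\end{equation}
For $\theta\in\Theta$ and $i\in\VV$ consider the series
\[
S_i:=\sum_u\ \sum_{e^-=u^+}\theta_e\,\mathbf 1_{\phi_{ue}T_{e^+}},
\]
where $u$ runs over the paths from $i$, including the empty one, and $u^+$ is the end of $u$. The inner sum has mean zero and is supported on $\phi_uT_{u^+}$. Its integral against a test function is thus $O(\ee^{-(d+1)\ell_u})$, which is summable over $u$. So $S_i$ is a distribution, and
\begin{equation}\label{eq:selfsim}
S_{e^-}=\theta_e+S_{e^+}\circ\phi_e^{-1}\quad\text{in the interior of }\phi_eT_{e^+}.
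\end{equation}
Call $\theta$ \emph{flat} if $\partial_wS_i=0$ in $\inter T_i$ for all $i\in\VV$ and $w\in W$.

\begin{prop}\label{prop:flat}
Some non-zero $\theta\in\Theta$ is flat.
\end{prop}

Let $\GG_t$ be the $\sigma$-algebra generated by the coordinates $(i,\omega',h,\bar x)$ of $Q_t$. It decreases in $t$, contains $\II$, and satisfies $a_s\GG_t=\GG_{t+s}$. By (M1), given $\GG_t$ the point $x$ is uniform on a slice of $T_i$ parallel to $W$. For $t\ge s$ let $\Sigma_{t,s}$ be the sum of the $\theta_e$ along the path from $Q_t$ down to $Q_s$. It is $\GG_s$-measurable. Write $\Sigma_t:=\Sigma_{t,0}$. This is a stopped martingale with $O(t)$ bounded increments, so
\begin{equation}\label{eq:moments}
\E\,\Sigma_t^2\le Ct,\qquad\E\,\Sigma_t^4\le Ct^2\qquad(t\ge1,\ |\theta|=1).
\end{equation}

\begin{lem}\label{lem:var}
If no non-zero $\theta$ is flat, there is $c_0>0$ such that $\norm{\Sigma_n-\E[\Sigma_n\mid\GG_n]}_2\ge c_0\sqrt n$ for all large integers $n$, uniformly over $|\theta|=1$.
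\end{lem}

\begin{proof}
For $0\le j<n$ put $\Delta_j=\E[\Sigma_{0,-n}\mid\GG_{-j-1}]-\E[\Sigma_{0,-n}\mid\GG_{-j}]$. Here $\Sigma_{0,-n}$ may be replaced by $\Sigma_{-j,-n}$. By invariance under $a_j$, the norm $\norm{\Delta_j}_2=:r(n-j)$ depends only on $n-j$ and $\theta$. Orthogonality of martingale increments gives
\begin{equation}\label{eq:orth}
\norm{\Sigma_n-\E[\Sigma_n\mid\GG_n]}_2^2=\sum_{m=1}^nr(m)^2.
\end{equation}

Fix $i\in\VV$, $w\in W$ and $\psi\in C_c^\infty(\inter T_i)$. Let $\chi(\omega)=\partial_w\psi(x)$ if $Q_0$ has type $i$ and coordinate $x$, and let $\chi(\omega)=0$ for the other types. Integration along slices gives $\E[\chi\mid\GG_0]=0$. Since $\GG_{-j}$ determines $x$ up to $O(\ee^{-j})$, we have $\norm{\chi-\E[\chi\mid\GG_{-j}]}_\infty\le C\ee^{-j}$. Therefore
\[
|\langle\Sigma_{0,-n},\chi\rangle|=\Big|\sum_{j<n}\big\langle\Delta_j,\chi-\E[\chi\mid\GG_{-j}]\big\rangle\Big|\le C\sum_{j<n}\ee^{-j}r(n-j).
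\]
As a function of $x$, $\Sigma_{0,-n}$ is the partial sum of $S_i$ over $\ell_u<n+\lambda(Q_0)$. So the left side tends to $|\langle S_i,\partial_w\psi\rangle|$ times the probability that $Q_0$ has type $i$, uniformly over $|\theta|=1$.

The pairings $\langle S_i,\partial_w\psi\rangle$ are linear in $\theta$, and by assumption finitely many of them have no common non-zero root. Hence $\sum_{j<n}\ee^{-j}r(n-j)\ge c>0$ for all large $n$, uniformly in $\theta$. By Cauchy--Schwarz, $\sum_{j<n}\ee^{-j}r(n-j)^2\ge c^2/2$. Sum over $n$ and use \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Suppose that no non-zero $\theta$ is flat. We will contradict Proposition \ref{prop:upper}.

\emph{Step 1: the level determines a fluctuating sum.}
Let $\kappa=1/|\EE|$. By Dirichlet's theorem there are arbitrarily large integers $q$ for which $q\ell$ is within $q^{-\kappa}$ of $\Z^\EE$ in the supremum norm. Decomposing the error by \eqref{eq:split}, we get
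\[
(q-\alpha)\ell\equiv\eta\theta+\delta b\pmod{\Z^\EE},\qquad\theta\in\Theta,\quad|\theta|=1,\quad\eta\ge0,\quad|\alpha|+|b|+\eta\le Cq^{-\kappa}.
\]
We have $\eta>0$, since otherwise every closed path would have length in $(q-\alpha)^{-1}\Z$. Summing along the path from $Q_t$ to $Q_0$,
\[
(q-\alpha)\big(\lambda(Q_t)-\lambda(Q_0)\big)\equiv\eta\Sigma_t+O(q^{-\kappa})\pmod1.
\]
Let $m=\lceil2\log_2q\rceil$ and $Y=Y_m$. Then $Y$ and $\GG_t$ together determine $\eta\Sigma_t$ modulo one, up to $O(q^{-\kappa})$. Consider integers $t$ in the range
\begin{equation}\label{eq:range}
q^{-\kappa}\eta^{-2}\le t\le q^{-\kappa/2}\eta^{-2},
\end{equation}
whose lower end tends to infinity with $q$. By \eqref{eq:moments}, $|\eta\Sigma_t|\le1/4$ outside an event of probability $O(q^{-\kappa/2})$. When this holds, $Y$ and $\GG_t$ determine $\Sigma_t/\sqrt t$ up to $O(q^{-\kappa/2})$. Truncate this estimate to $[-R,R]$ and call the result $\Phi_t$. It is measurable with respect to $Y$ and $\GG_t$, and by \eqref{eq:moments}
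\begin{equation}\label{eq:estimator}
\norm{\Phi_t-\Sigma_t/\sqrt t}_2\le C/R+o(1)\qquad(q\to\infty),
\end{equation}
uniformly in the range \eqref{eq:range}.

\emph{Step 2: each block of times contributes entropy.}
Let $L$ be a large integer, let $t$ be a power of $L$ in the range \eqref{eq:range}, and put $s=t/L$. Since $\Sigma_t-\Sigma_s$ is $\GG_s$-measurable,
\[
\norm{\Sigma_t-\E[\Sigma_t\mid\GG_s]}_2\le\norm{\Sigma_s}_2\le C\sqrt{t/L}.
\]
Fix $L$ and $R$ large, independently of $q$. Lemma \ref{lem:var} and \eqref{eq:estimator} give, for large $q$,
\[
\norm{\E[\Phi_t\mid\GG_s]-\E[\Phi_t\mid\GG_t]}_2\ge c_0/2.
\]
Given $\GG_t$, the variable $\Phi_t$ is a function of $Y$ bounded by $R$. Pinsker's inequality, applied to the conditional laws of $Y$ given $\GG_s$ and given $\GG_t$, yields
\[
\Ent(Y\mid\GG_t)-\Ent(Y\mid\GG_s)\ge\frac{1}{2R^2}\norm{\E[\Phi_t\mid\GG_s]-\E[\Phi_t\mid\GG_t]}_2^2\ge\frac{c_0^2}{8R^2}.
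\]
The range \eqref{eq:range} contains at least $\kappa\log q/(2\log L)-1$ powers of $L$. Add the corresponding inequalities and use $\II\subset\GG_t$. We obtain $\Ent(Y_m\mid\II)\ge cm$, for a fixed $c>0$ and arbitrarily large $m$. This is the desired contradiction.
\end{proof}

\subsection{From flatness to locality}\label{sub:flat}
\begin{lem}\label{lem:local}
There exists a local probe.
\end{lem}

\begin{proof}
Let $\theta\ne0$ be flat. By \eqref{eq:selfsim}, each hierarchy $\omega$ carries a distribution $S_\omega$ on $\R^d$, defined up to an additive constant, which agrees up to a constant with $S_i\circ g^{-1}$ in the interior of each $(i,g)\in\omega$. Every bounded set lies in the interior of a tile, so $\partial_wS_\omega=0$ on all of $\R^d$ for $w\in W$. For a radial test function $\psi$, the function
\[
f_\psi(\omega):=\arctan\langle\nabla^2S_\omega,\psi\rangle,
\]
where $\nabla^2$ is the Laplacian, is local and invariant under $W$ and $K$. By smoothing, it suffices to find $\psi$ for which $f_\psi$ is not almost everywhere constant.

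Suppose that there is none, and let $\psi$ run through an approximate identity. By translation invariance, for almost every $\omega$ all the continuous functions $\nabla^2S_\omega*\psi$ are constant. Then $\nabla^2S_\omega$ is constant, and $S_\omega$ is smooth by Weyl's lemma. For $(i,g)\in\omega$ and $x\in\inter T_i$ we have
\[
|\nabla S_i(x)|=\ee^{\lambda(g)}|\nabla S_\omega(gx)|.
\]
A fixed tile has descendants of type $i$ of arbitrarily low level, so $\nabla S_i=0$ in $\inter T_i$. Hence $S_\omega$ is constant, and each $S_i$ equals a constant $b_i$ in $\inter T_i$. Now \eqref{eq:selfsim} says that $\theta=-\delta b$, contradicting \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). If (1) fails, then $W$ lies in a maximal non-ergodic subspace $W'$. By Lemma \ref{lem:local} and Proposition \ref{prop:wsc}, $c_\sigma(W)\le c_\sigma(W')<\infty$. So (3) implies (1).

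Suppose that $c_\sigma(W)<\infty$. Let $\Lambda_W$ be the set of levels of the tiles of $\cut(\omega)$ that meet $W$. This is a $W$-invariant random set with at most $c_\sigma(W)$ elements. It is a function of the tiling, and it contains $\lambda(Q_0)$. By (M1) the law of $\lambda(Q_0)$ has no atoms, so $\Lambda_W$ is not almost surely constant. Thus (2) implies (3).

Next let $W_1$ and $W_2$ be non-ergodic, and suppose that $W_1+W_2$ is ergodic. The projections onto the invariant functions of $W_1$ and $W_2$ commute, so $\Lambda_{W_1}$ and $\Lambda_{W_2}$ are independent. The set $N$ of real numbers that belong to $\Lambda_{W_2}$ with positive probability is countable. By Fubini's theorem, almost surely $\Lambda_{W_1}\cap\Lambda_{W_2}\subset N$. But this intersection contains $\lambda(Q_0)$, a contradiction. Hence there is a largest non-ergodic subspace $W_\sigma$. It is proper by Corollary \ref{cor:flow}, and it is $H$-invariant because $H$ preserves $\mu$.
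\end{proof}

\section{Mixing of all orders}\label{sec:mixing}

A subspace $U$ acts \emph{mixing of all orders} if for every $k\ge1$ and all bounded real $f_0,\dots,f_k$,
\begin{equation}\label{eq:mix}
I(x_0,\dots,x_k):=\int\prod_{j=0}^kf_j(\omega-x_j)\,d\mu\longrightarrow\prod_{j=0}^k\int f_j\,d\mu
\end{equation}
as the distances between the points $x_j\in U$ all tend to infinity.

\begin{thm}\label{thm:mixing}
Every subspace $U$ with $U\cap W_\sigma=\{0\}$ acts mixing of all orders on $(\Omega,\mu)$ and on $(\X_\sigma,\mu_\sigma)$. Consequently $(\X_\sigma,\mu_\sigma,\R^d)$ is weakly mixing, and the following are equivalent:
\begin{enumerate}
\item The system is mixing.
\item The system is mixing of all orders.
\item $c_\sigma(W)=\infty$ for every line $W$ through the origin.
\end{enumerate}
These conditions hold whenever $H$ acts irreducibly on $\R^d$.
\end{thm}

\begin{proof}
We prove \eqref{eq:mix} by induction on $k$, for all such $U$ at once. The case $k=0$ is trivial. Take a sequence of configurations with $x_0=0$ and put $R=\max|x_j|$. Passing to a subsequence, assume that $x_j/R\to y_j\in U$. The set $J=\{j:y_j\ne0\}$ is non-empty and omits $0$. For $j\in J$ we have $z_j:=Ay_j\notin W_\sigma$, since $A$ is invertible and preserves $W_\sigma$.

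Replace $\omega$ by $a_{s/R}\,\omega$ in \eqref{eq:mix}. Since $a_{-s/R}\,x_j=x_j-sAy_j+o(1)$, strong continuity gives
\[
I=\int\prod_jf_j(\omega-x_j+sAy_j)\,d\mu+o(1),
\]
uniformly for bounded $s$. Averaging over $0\le s\le L$,
\[
I=\int\Phi(\omega)\prod_{j\notin J}f_j(\omega-x_j)\,d\mu+o(1),\qquad\Phi(\omega):=\frac1L\int_0^L\prod_{j\in J}f_j(\omega-x_j+sz_j)\,ds.
\]
Let $m=\prod_{j\in J}\int f_j\,d\mu$. By the induction hypothesis,
\[
\norm{\Phi-m}_2^2\longrightarrow\frac1{L^2}\int_0^L\!\!\int_0^L\prod_{j\in J}\big\langle f_j(\cdot+sz_j),f_j(\cdot+s'z_j)\big\rangle\,ds\,ds'-m^2.
\]
The right side tends to zero as $L\to\infty$. For $k=1$ this follows from ergodicity of the line $\R z_1$, given by Theorem \ref{thm:main}. For $k\ge2$ it follows from the case $k=1$, applied to the lines $\R z_j$. So we may replace $\Phi$ by $m$, and the induction hypothesis for the indices outside $J$ gives \eqref{eq:mix}.

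Since $W_\sigma\neq\R^d$, some line acts mixing, which implies weak mixing. A mixing system has no non-ergodic line. The remaining claims now follow from Theorem \ref{thm:main}.
\end{proof}

\section{Examples and spectral type}\label{sec:examples}

\subsection{Checking the criterion}
The following test covers the two running examples of \cite{SS}.

\begin{prop}\label{prop:boundary}
Let $\EE'$ be a set of loops at a vertex $i$, all of the same length $\ell'$, such that $\partial T_i\subset\bigcup_{e\in\EE'}\phi_e(\partial T_i)$. Then $(\X_\sigma,\mu_\sigma,\R^d)$ is mixing of all orders.
\end{prop}

\begin{proof}
Choose a closed path $u$ at $i$ with $\ell_u/\ell'$ irrational, and let $x$ be the fixed point of $\phi_u$. Any line through $x$ meets the boundary of $\phi_u^jT_i$ for every $j$. It therefore meets the descendants of $T_i$ along $u^jv$, for suitable arbitrarily long words $v$ in $\EE'$. Take a tile of type $i$ and level $t>n\ell_u$. In its generating patch, the corresponding line meets a tile with level in $t-j\ell_u+\ell'\Z$ for each $0\le j\le n$. These levels are distinct and the direction is arbitrary, so Theorem \ref{thm:mixing} applies.
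\end{proof}

For the square scheme of \cite[Figure 1]{SS}, take the sixteen squares of ratio $1/5$. For the triangle scheme of \cite[Figure 3]{SS}, take the three corner triangles in the subdivision of the prototile $D$. Both systems are thus mixing of all orders.

\begin{example}
For the scheme with three strips described in \S\ref{sec:intro}, a horizontal line meets tiles of at most two sizes. So $W_\sigma$ is the horizontal axis, and the system is weakly mixing but not mixing.

The same eleven squares can be rearranged into a mixing scheme. In $[0,6]^2$, place squares of side $3$ with lower left corners $(0,0)$ and $(3,0)$, and squares of side $2$ with lower left corners $(0,4)$, $(2,3)$ and $(4,4)$. Fill the rest with unit squares. By mirror symmetry, $W_\sigma$ is zero or a coordinate axis. The top side meets pieces of ratios $1/3$ and $1/6$, and the left side meets pieces of ratios $1/2$ and $1/3$. In both cases two loops $e,e'$ of incommensurable lengths preserve the line containing the side, and the paths $e^je'e'\cdots$ give unbounded complexity along it. Hence $W_\sigma=\{0\}$. In particular, the weighted graph of a scheme does not determine whether it is mixing.
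\end{example}

\subsection{Absolutely continuous and singular spectrum}
Kamae's argument in dimension one extends when there are enough rotations.

\begin{prop}\label{prop:ac}
If $K$ acts transitively on the unit sphere, then every function of mean zero in $L^2(\mu_\sigma)$ has absolutely continuous spectral measure.
\end{prop}

\begin{proof}
Consider the maximal spectral type of the translations on the functions of mean zero in $L^2(\mu)$. It has no atom at the origin, and it is quasi-invariant under the dual action of $H$. This action is transitive on $\R^d\setminus\{0\}$, so the type is that of Lebesgue measure.
\end{proof}

\begin{example}
Sadun's generalized pinwheel scheme \cite[\S2]{Sa} cuts a right triangle with acute angle $\beta$ into four copies of ratio $\frac12\cos\beta$ and one of ratio $\sin\beta$. The orthogonal parts of the five maps include a reflection and the rotation by $\beta$. Assume that the logarithms of the two ratios have irrational quotient. Since $H$ preserves no line, the system is uniquely ergodic and mixing of all orders. The matrix $A$ commutes with a reflection, so $A$ is the identity and $K$ contains all five orthogonal parts. If $\beta/\pi$ is irrational, then $K=O(2)$, and the spectrum is absolutely continuous off the constants. This proves the conjecture made in \cite[\S1]{Sa}.
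\end{example}

In general, mixing cannot be upgraded to absolute continuity.

\begin{prop}
Cut the unit square into an $N\times N$ grid and merge one interior $2\times2$ block. For large odd $N$, the resulting system is mixing of all orders and has purely singular spectrum.
\end{prop}

\begin{proof}
The scheme is incommensurable because $N$ is odd, and Proposition \ref{prop:boundary} applies. Consider the functions
\[
f(\omega)=\sum_{(i,g)\in\omega}v(\lambda(g))\,\psi(g^{-1}0),\qquad v\in C_c^\infty(\R),\quad\psi\in C_c^\infty((0,1)^2).
\]
Any function of $Q_s$ is a function of the level and position of its parent, so by \eqref{eq:campbell} these $f$ span a dense subspace of $L^2(\mu)$. Let $f'$ be the derivative of $f$ along horizontal translations. Its spectral measure is that of $f$ multiplied by $4\pi^2\xi_1^2$, so it suffices to show that this measure is singular.

On a tile of large level $t$, the function $x\mapsto f(\omega-x)$ is a rescaled copy of
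\[
\Phi_t=\sum_uv(t-\ell_u)\,\psi\circ\phi_u^{-1},
\]
where $u$ runs over all paths. The norm $\norm{\Phi}_{\mathsf A}:=\int|\widehat\Phi|$ is invariant under translations and dilations. If $\Phi$ is supported in the unit square and $P$ is a $\Z^2$-periodic trigonometric polynomial, then
\[
\int|P\widehat\Phi|\le C\norm{P}_{L^1(\R^2/\Z^2)}\norm{\Phi}_{\mathsf A}.
\]
Indeed, $|\widehat\Phi|\le|\widehat\Phi|*|\widehat\chi|$ for a fixed test function $\chi$ equal to one on the square. The positions of the $N^2-4$ small squares give a product of two Dirichlet kernels minus four terms, whose $L^1$ norm is $O(\log^2N)$. Hence, for large $t$,
\[
\norm{\Phi_t}_{\mathsf A}\le C\log^2N\cdot\max\big(\norm{\Phi_{t-\log N}}_{\mathsf A},\norm{\Phi_{t-\log(N/2)}}_{\mathsf A}\big),
\]
with an absolute constant $C$. If $N$ is large, this gives $\norm{\Phi_t}_{\mathsf A}=O(\ee^{t/4})$. The same bound holds for $\partial_t\Phi_t$.

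For a unit vector $z$, let $E(\Phi,z)$ be the $L^2(dr)$ norm of $r\mapsto\widehat{\partial_1\Phi}(rz)$. This function is band-limited, so its $L^2$ norm is at most a constant times its $L^1$ norm. Polar coordinates give $\int E(\Phi,z)\,dz\le C\norm{\Phi}_{\mathsf A}$. Using the bound on $\partial_t\Phi_t$, we see that
\[
E_t(z):=\sup_{t-\log N\le s\le t}E(\Phi_s,z)\quad\text{satisfies}\quad\int E_t(z)\,dz=O(\ee^{t/4}).
\]

Put $R=t\ee^t$ and
\[
I_t(\xi):=R^{-2}\int\Big|\int_{[0,R]^2}f'(\omega-x)\,\ee^{-2\pi i\xi\cdot x}\,dx\Big|^2d\mu(\omega).
\]
This is the convolution of the spectral measure of $f'$ with a Fej\'er kernel. Split $[0,R]^2$ into the $O(t^2)$ tiles of the $t$-cut that it contains and a remainder of area $O(R^2/t)$. Then $I_t$ is at most twice the sum of the two corresponding expressions. By Plancherel's theorem, the expression for the remainder tends to zero in $L^1(d\xi)$.

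The transform of the restriction to one tile has $L^2$ norm at most $\ee^{t/2}E_t(z)$ on the line $\R z$. So the expression for the tiles has integral $O(t^2\ee^{-t}E_t(z)^2)$ along that line, and this tends to zero in measure as a function of $z$. Thus $I_t\to0$ locally in measure, and the absolutely continuous part of the spectral measure vanishes.
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:mixing} settle directional ergodicity and mixing for all irreducible incommensurable schemes. The spectral type is a finer invariant, and we have not determined it in general. In particular, we do not know whether the square scheme of \cite{SS} has an absolutely continuous component in its spectrum.
\end{remark}

\end{document}
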